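\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{ese}[Def]{Examples}
\theoremstyle{remark}
\newtheorem{obs}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{lema}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newtheorem{teo}[Def]{Theorem}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\bo}{\mathbf}
\newcommand{\y}{\mathbf y}
\newcommand{\Lan}{\operatorname{Lan}}
\newcommand{\supp}{\operatorname{supp}}
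\newcommand{\St}{\operatorname{St}}
\newcommand{\colim}{\operatornamewithlimits{colim}}

\title[Solution sets and strong generators]{Solution sets and strong generators for enriched accessible categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lack and Tendas proved that an accessibly embedded subcategory of an accessible $\V$-category is accessible exactly when it is virtually reflective. We extend this from full embeddings to conservative $\V$-functors with virtually cocomplete domain. In particular, a $\V$-category is accessible if and only if it is virtually cocomplete, has $\alpha$-flat colimits for some $\alpha$, and has a strong generator of presentable objects. We also show, over every locally presentable base, that virtual reflectivity, cocompleteness, and orthogonality can be replaced by solution-set and injectivity conditions. Finally we answer their question whether filtered colimits can take the place of flat ones. For a non-trivial extensive or Grothendieck abelian base, this is so precisely when Vop\v{e}nka's principle holds or every conically accessible $\V$-category is accessible.
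\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Before the theory of enriched accessible categories \cite{BQR} can be applied to a given $\V$-category, that $\V$-category has to be recognized as accessible. A basic tool for this is the main theorem of Lack and Tendas \cite[Theorem~4.32]{LT}. It says that a full subcategory $J\colon\A\hookrightarrow\K$ of an accessible $\V$-category is accessible and accessibly embedded if and only if it is accessibly embedded and \emph{virtually reflective}, meaning that every $\K(X,J-)$ is small, and if and only if it is a \emph{virtual orthogonality class}. The theorem leaves three things to be desired.
\begin{enumerate}\setlength\itemsep{0.25em}
\item It concerns full subcategories only. Accordingly its intrinsic form \cite[Corollary~4.34]{LT} requires a dense generator, whereas local presentability is detected by a strong generator \cite{GU,Ke}.
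\item Smallness asks for a set of generators and a set of relations. For $\V=\bo{Set}$ the relations can be dispensed with, by Freyd's theory of petty and lucid functors \cite{Fr}; no enriched counterpart is given \cite[Remark~4.41]{LT}.
\item It requires closure under $\alpha$-flat colimits. Whether closure under $\alpha$-filtered colimits would yield conical accessibility is left open after \cite[Theorem~4.37]{LT}.
\end{enumerate}
This paper deals with all three.

Call $F\colon\A\to\V$ \emph{petty} if there is a set $\D$ of objects such that, for every $A$, the maps $\A(D,A)\otimes FD\to FA$ with $D\in\D$ are jointly strongly epimorphic. Asking for petty $\V$-functors instead of small ones turns virtual reflectivity into \emph{cone-reflectivity}, and virtual cocompleteness into \emph{pre-cocompleteness}. Asking for strong epimorphisms instead of isomorphisms turns virtual orthogonality into \emph{cone-injectivity}. Our main theorem holds for every base considered in \cite{LT}.

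\begin{teo}[\ref{conservative}, \ref{full}]
Let $\K$ be an accessible $\V$-category and $U\colon\A\to\K$ a conservative $\V$-functor. The following are equivalent:
\begin{enumerate}\setlength\itemsep{0.25em}
\item $\A$ and $U$ are accessible;
\item $U$ is accessible and has a virtual left adjoint, and $\A$ is pre-cocomplete.
\end{enumerate}
If $U$ is the inclusion of a full subcategory, they are also equivalent to:
\begin{enumerate}\setlength\itemsep{0.25em}
\item[(3)] $\A$ is accessibly embedded and cone-reflective;
\item[(4)] $\A$ is a cone-injectivity class.
\end{enumerate}
\end{teo}

Examples~\ref{sharp} show that the natural further weakenings fail. The same argument proves that a pre-cocomplete $\V$-category with $\alpha$-flat colimits and a strong generator of presentable objects is accessible (Corollary~\ref{strong}). We have not found this in the literature even for $\V=\bo{Set}$. The nearest result, \cite[Proposition~4.6]{LT}, assumes the generator to be closed under $\alpha$-small virtual colimits; the difficulty is that closing it up brings in objects not known to be presentable.

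For $\V=\bo{Set}$, the characterizations by (3) and (4) go back to \cite[Theorems~2.53 and~4.17]{AR}. In the enriched setting, weak and virtual reflectivity are compared in \cite[Proposition~5.10]{LTlim}. Rosick\'y and Tendas \cite{RT} characterize, under assumptions on a factorization system, a different kind of cone-injectivity class, which is closed under certain powers. Chorny and Leoncini \cite{CL} relate the completeness of the $\V$-category of small presheaves to an enriched notion of approximate completeness.

The third point turns out to depend on set theory.

\begin{teo}[\ref{dichotomy}]
Let $\V_0$ be non-trivial, and either extensive or Grothendieck abelian. The following are equivalent:
\begin{enumerate}\setlength\itemsep{0.25em}
\item every conically accessibly embedded and virtually reflective subcategory of a presheaf $\V$-category is conically accessible;
\item Vop\v{e}nka's principle holds, or every conically accessible $\V$-category is accessible.
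\end{enumerate}
\end{teo}

For $\V=\bo{Ab}$, for example, a positive answer to the question of Lack and Tendas is equivalent to Vop\v{e}nka's principle. So is a positive answer for all bases at once. For individual bases outside the theorem we give a sufficient condition and, under a mild hypothesis, a necessary one; we do not prove that they always agree.

Section~\ref{back} collects the results we rely on. In Section~\ref{solution} we prove a criterion for flatness and use it to compare the virtual concepts with solution-set conditions. Section~\ref{main} contains the main theorem, and Section~\ref{conical} treats the conical case.

\section{Background notions}\label{back}

\subsection{Accessible $\V$-categories}

We work in G\"odel--Bernays set theory with global choice. The base $\V=(\V_0,\otimes,I)$ is symmetric monoidal closed and locally $\alpha_0$-presentable as a closed category \cite{Ke}; in particular $I$ is $\alpha_0$-presentable. The letters $\alpha,\beta,\kappa,\lambda,\mu$ denote regular cardinals greater than $\alpha_0$. Subcategories are full and replete, ``small'' is meant up to equivalence, and $\y$ denotes a Yoneda embedding.

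Our terminology is that of \cite{LT}. A weight $M\colon\C^{op}\to\V$ is \emph{$\alpha$-flat} if $M*-\colon[\C,\V]\to\V$ preserves $\alpha$-small limits. Representables are $\alpha$-flat, $\alpha$-flat weights are closed under $\alpha$-flat colimits, and $\alpha$-filtered colimits are $\alpha$-flat. A $\V$-category $\A$ is \emph{$\alpha$-accessible} if it is the free cocompletion of a small one under $\alpha$-flat colimits. An object $A$ is \emph{$\alpha$-presentable} if $\A(A,-)$ preserves these colimits, and such objects form $\A_\alpha$. A $\V$-functor is \emph{accessible} if, for some $\alpha$, its domain has $\alpha$-flat colimits and it preserves them; a subcategory is \emph{accessibly embedded} if its inclusion is accessible. The \emph{conical} versions use $\alpha$-filtered colimits instead.

A $\V$-functor $\A\to\V$ is \emph{small} if it is a small colimit of representables. Equivalently, it is the left Kan extension of its restriction to some small subcategory, and then to any larger one. A $\V$-functor $U\colon\A\to\K$ has a \emph{virtual left adjoint} if each $\K(X,U-)$ is small. The $\V$-category $\A$ is \emph{virtually cocomplete} if $[\C^{op},\V](M,\A(S,-))$ is small for every weight $M$ and every $S\colon\C\to\A$.

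\begin{prop}[\cite{LT}]\label{facts} The numbers below refer to \cite{LT}.
\begin{enumerate}\setlength\itemsep{0.25em}
\item For $J$ fully faithful, a weight $M$ is $\alpha$-flat if and only if $\Lan_{J^{op}}M$ is \textup{(3.3)}.
\item The $\alpha$-flat weights on a small $\V$-category form an $\alpha$-accessible $\V$-category. If $\A$ is $\alpha$-accessible, with inclusion $H\colon\A_\alpha\to\A$, then $\A_\alpha$ is small, each $\A(H-,A)$ is $\alpha$-flat, and $A\cong\A(H-,A)*H$ \textup{(3.9, 3.10)}.
\item An accessible $\V$-category is conically accessible, and a conically accessible $\A$ has $\A_0$ accessible \textup{(3.14, 3.25)}.
\item A conically accessible $\V$-functor between accessible $\V$-categories is accessible. Moreover, for arbitrarily large $\alpha$, both $\V$-categories are $\alpha$-accessible and the $\V$-functor preserves $\alpha$-flat colimits and $\alpha$-presentable objects \textup{(3.25--3.28)}.
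\item Conically accessible $\V$-categories are virtually cocomplete, and conically accessible $\V$-functors between them have virtual left adjoints. In particular, those with codomain $\V$ are small \textup{(4.9, 4.18, 4.20)}.
\item Let $\A\subseteq\K$ with $\A_0$ accessible. If $\K$ is (conically) accessible and $\A$ is (conically) accessibly embedded, then $\A$ is (conically) accessible \textup{(3.23)}.
\item Let $\K$ be accessible, and take a set of $\V$-natural transformations $Q\to\K(X,-)$ with small domains. The objects at which all of them are invertible form an accessible and accessibly embedded subcategory, called a virtual orthogonality class \textup{(4.32)}.
\end{enumerate}
\end{prop}

In a presheaf $\V$-category the flat, conical, and ordinary notions of $\alpha$-presentable object agree \cite[3.14, 3.21]{LT}. These objects form the closure of the representables under $\alpha$-small colimits \cite{Ke}. We also need the following fact about ordinary categories.

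\begin{prop}[{\cite[Proposition~1.2]{Po}}]\label{ind}
Let $\D$ be a set of $\alpha$-presentable objects in an $\alpha$-accessible category. The $\alpha$-filtered colimits of objects of $\D$ form an $\alpha$-accessible subcategory closed under $\alpha$-filtered colimits. An object $W$ lies in it if and only if every morphism to $W$ from an $\alpha$-presentable object factors through an object of $\D$.
\end{prop}

\subsection{Covering families}

A family of morphisms $V_i\to V$ in $\V_0$ is \emph{covering} if it factors through no proper subobject of $V$. For a small family, this says that $\sum_iV_i\to V$ is a strong epimorphism. Colimit cocones are covering and covering families compose. They are preserved by each $V'\otimes-$, since its right adjoint preserves monomorphisms.

Let $\D$ be a class of objects in a $\V$-category $\K$. We say that $K$ is \emph{covered by $\D$ at $X$} if the composition maps
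\[\K(D,K)\otimes\K(X,D)\longrightarrow\K(X,K)\qquad(D\in\D)\]
form a covering family. If so, every retract of $K$ is covered by $\D$ at $X$. If moreover each object of $\D$ is covered by $\D'$ at $X$, then so is $K$.

\section{Solution sets and virtual concepts}\label{solution}

\subsection{A criterion for flatness}

The next lemma supplies the relations once generators are given. Its proof adapts the classical argument that a surjective pairing in a Morita context is bijective.

\begin{lema}\label{morita}
Let $J\colon\D\hookrightarrow\E$ be a subcategory of a small $\V$-category, and let $N\colon\E^{op}\to\V$ be $\alpha$-flat. Suppose that for every $X\in\E$ the maps $ND\otimes\E(X,D)\to NX$, with $D\in\D$, form a covering family. Then the counit $\Lan_{J^{op}}(NJ^{op})\to N$ is invertible and $NJ^{op}$ is $\alpha$-flat.
\end{lema}
\begin{proof}
Let $G$ be the cocontinuous endofunctor $\Lan_{J^{op}}(-\circ J^{op})$ of $[\E^{op},\V]$, with counit $\varepsilon\colon G\to1$. By hypothesis the components of $\varepsilon_N$ are strong epimorphisms. We show that they are monomorphisms.

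Fix $X\in\E$. For a presheaf $P$, let $p_P,q_P\colon ZP\to(GP)X$ be the kernel pair of $(\varepsilon_P)_X$. This defines a $\V$-functor $Z\colon[\E^{op},\V]\to\V$. It is a pullback of cocontinuous $\V$-functors, so it preserves $\alpha$-flat colimits. Hence the comparison $\gamma_P\colon P*Z\y\to ZP$, which is natural in $P$, is invertible at $N$. Now
\[Z(\varepsilon_N)\circ\gamma_{GN}=\gamma_N\circ(\varepsilon_N*Z\y),\]
and $\varepsilon_N*Z\y$ is an epimorphism because $-*Z\y$ is a left adjoint. So $Z(\varepsilon_N)$ is an epimorphism.

Since $J$ is fully faithful, $\varepsilon_{GN}$ is invertible, and therefore $p_{GN}=q_{GN}$. Naturality gives $p_N\circ Z(\varepsilon_N)=q_N\circ Z(\varepsilon_N)$, whence $p_N=q_N$. Thus $\varepsilon_N$ is invertible, and $NJ^{op}$ is $\alpha$-flat by Proposition~\ref{facts}(1).
\end{proof}

We deduce an enriched form of the equational criterion for flatness of modules.

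\begin{prop}\label{criterion}
A weight $M\colon\D^{op}\to\V$ is $\alpha$-flat if and only if it is covered by the representables at every $\alpha$-presentable $P\in[\D^{op},\V]$.
\end{prop}
\begin{proof}
If $M$ is $\alpha$-flat, then $[\D^{op},\V](P,-)$ preserves the colimit $M\cong M*\y$, which gives the covering. Conversely, let $\E=[\D^{op},\V]_\alpha$ and let $N$ be the restriction of $[\D^{op},\V](-,M)$ to $\E$. As $M$ is an $\alpha$-filtered colimit of objects of $\E$, the weight $N$ is an $\alpha$-filtered colimit of representables, and so is $\alpha$-flat. Its restriction to $\D$ is $M$, and Lemma~\ref{morita} applies.
\end{proof}

\subsection{Petty $\V$-functors}

\begin{Def}
A set $\D$ of objects of $\A$ \emph{generates} $F\colon\A\to\V$ if, for every $A$, the maps $\A(D,A)\otimes FD\to FA$ with $D\in\D$ form a covering family. We call $F$ \emph{petty} if some set generates it.

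The $\V$-category $\A$ is \emph{pre-cocomplete} if $[\C^{op},\V](M,\A(S,-))$ is petty for every weight $M$ and every $S\colon\C\to\A$. A subcategory $J\colon\A\hookrightarrow\K$ is \emph{cone-reflective} if $\K(X,J-)$ is petty for every $X\in\K$.
\end{Def}

Small $\V$-functors are petty. For $\V=\bo{Set}$ these are the notions of \cite{Fr} and \cite{AR}.

Call a small subcategory $H\colon\D\hookrightarrow\A$ \emph{$\alpha$-closed} if $\A(H-,A)$ is $\alpha$-flat for every $A\in\A$; compare \cite[Definition~4.5]{LT}. We construct such subcategories by a recursion like that of \cite[Proposition~4.23]{LT}.

\begin{prop}\label{closed}
Let $\A$ be pre-cocomplete. For any $\alpha$, every set of objects lies in an $\alpha$-closed subcategory. The union of an increasing $\alpha$-chain of $\alpha$-closed subcategories is $\alpha$-closed.
\end{prop}
\begin{proof}
We define small subcategories $H_i\colon\D_i\hookrightarrow\A$ for $i<\alpha$, starting from the given set and taking unions at limit steps. Choose $\D_{i+1}\supseteq\D_i$ so that it generates $[\D_i^{op},\V](P,\A(H_i,-))$ for every $\alpha$-presentable $P\in[\D_i^{op},\V]$. Let $H\colon\D\hookrightarrow\A$ be the union.

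Every $\alpha$-presentable $P\in[\D^{op},\V]$ is the left Kan extension of an $\alpha$-presentable presheaf on some $\D_i$. Indeed, the presheaves of this form include the representables. They are closed under $\alpha$-small colimits because $\alpha$ is regular and the extension $\V$-functors are fully faithful and cocontinuous. It follows that $\D$ generates $[\D^{op},\V](P,\A(H,-))$. This says exactly that each $\A(H-,A)$ is covered by the representables at $P$, so $\D$ is $\alpha$-closed by Proposition~\ref{criterion}.

Finally, if $\D$ is the union of any $\alpha$-chain of $\alpha$-closed $\D_i$, then $\A(H-,A)$ is the $\alpha$-filtered colimit of the left Kan extensions of the $\A(H_i-,A)$, and so is $\alpha$-flat.
\end{proof}

The following extends \cite[Propositions~4.42 and~4.44]{LT} from $\bo{Set}$ to an arbitrary base.

\begin{teo}\label{petty} $ $
\begin{enumerate}\setlength\itemsep{0.25em}
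\item A $\V$-category is pre-cocomplete if and only if it is virtually cocomplete.
\item Let $\K$ be pre-cocomplete and $J\colon\A\hookrightarrow\K$ cone-reflective. For every $\alpha$ and every set $\X$ of objects of $\K$, there is an $\alpha$-closed $H\colon\D\hookrightarrow\A$ for which the canonical maps
\[\A(H-,A)*\K(X,JH-)\longrightarrow\K(X,JA)\qquad(X\in\X,\ A\in\A)\]
are invertible. Consequently $\A$ is virtually reflective and virtually cocomplete.
\end{enumerate}
\end{teo}
\begin{proof}
(1). Let $\A$ be pre-cocomplete and put $F=[\C^{op},\V](M,\A(S,-))$. Choose $\alpha$ such that $M$ is $\alpha$-presentable, and an $\alpha$-closed $H\colon\D\hookrightarrow\A$ containing the image of $S$. Then $F\cong\Phi\circ\A(H,1)$, where $\Phi\colon[\D^{op},\V]\to\V$ is restriction to $\C$ followed by $[\C^{op},\V](M,-)$. Since $\Phi$ preserves $\alpha$-flat colimits, the canonical map $\A(H-,A)*FH\to FA$ is invertible. So $F\cong\Lan_H(FH)$ is small. The converse is immediate.

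(2). Choose an increasing chain $(\E_i)_{i<\alpha}$ of $\alpha$-closed subcategories of $\K$, with $\X\subseteq\E_0$, such that $\E_{i+1}\cap\A$ generates $\K(X,J-)$ for all $X\in\E_i$. The union $\E$ is $\alpha$-closed; put $\D=\E\cap\A$. For $A\in\A$, the restriction of $\K(-,JA)$ to $\E$ satisfies the hypotheses of Lemma~\ref{morita}. Hence $\D$ is $\alpha$-closed in $\A$ and the displayed maps are invertible.

In particular each $\K(X,J-)$ is small. Taking colimits, we see that restriction along $J$ preserves smallness. So $[\C^{op},\V](M,\A(S,-))\cong[\C^{op},\V](M,\K(JS,J-))$ is small, by (1) applied to $\K$.
\end{proof}

\section{The main results}\label{main}

\subsection{Conservative $\V$-functors}

A family of $\V$-functors out of $\A$ is \emph{jointly conservative} if every morphism of $\A_0$ inverted by all of them is invertible. A set of objects is a \emph{strong generator} if the $\V$-functors it represents are jointly conservative.

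\begin{teo}\label{recognition}
A $\V$-category $\A$ is accessible if and only if it is pre-cocomplete and, for some $\alpha$, it has $\alpha$-flat colimits and admits a jointly conservative set of small $\V$-functors $F_s\colon\A\to\V$ preserving them.
\end{teo}
\begin{proof}
If $\A$ is $\alpha$-accessible then it is virtually cocomplete, and we can take the $\A(A,-)$ with $A\in\A_\alpha$.

For the converse, use Proposition~\ref{closed} to find an $\alpha$-closed $H\colon\D\hookrightarrow\A$ so large that $F_s\cong\Lan_H(F_sH)$ for all $s$. We do not know yet that the objects of $\D$ are presentable. Let $\B$ be the accessible $\V$-category of $\alpha$-flat weights on $\D$. The $\V$-functor $N=\A(H,1)\colon\A\to\B$ has the left adjoint $L=-*H$, and $F_sL\cong-*F_sH$. The image under $F_s$ of the counit $LNA\to A$ is therefore the canonical map $\A(H-,A)*F_sH\to F_sA$, which is invertible. By joint conservativity the counit is invertible, so $N$ is fully faithful.

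Let $\W$ be the class of morphisms of $\B_0$ inverted by $L$. The essential image of $N$ consists of those $B$ for which $\B(w,B)$ is invertible for all $w\in\W$. Indeed, each $NA$ has this property by adjointness. Conversely, if $B$ has it, then the unit $\eta\colon B\to NLB$, which lies in $\W$, has a retraction $r$. From $\eta r\eta=\eta$ and the same property of $NLB$ we get $\eta r=1$.

It remains to replace $\W$ by a set. By joint conservativity again, $\W$ is the inverse image of the isomorphisms under the functor
\[\B_0^{\to}\longrightarrow\prod_s\V_0^{\to}\]
induced by the $-*F_sH$. This is an accessible functor between accessible categories, so $\W$ is accessible and accessibly embedded in $\B_0^\to$ \cite[Remark~2.50]{AR}. Hence there are $\beta\geq\alpha$ and a set $\W'\subseteq\W$ such that every member of $\W$ is a $\beta$-filtered colimit of members of $\W'$. These are conical colimits in $\B$, so each $\B(-,B)$ takes them to limits. Thus $\B(-,B)$ inverts $\W$ as soon as it inverts $\W'$, and $\A$ is accessible by Proposition~\ref{facts}(7).
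\end{proof}

Taking the $F_s$ to be representable gives:

\begin{cor}\label{strong}
A $\V$-category is accessible if and only if it is pre-cocomplete and, for some $\alpha$, it has $\alpha$-flat colimits and a strong generator of $\alpha$-presentable objects.
\end{cor}

\begin{teo}\label{conservative}
Let $\K$ be accessible and $U\colon\A\to\K$ conservative. The following are equivalent:
\begin{enumerate}\setlength\itemsep{0.25em}
\item $\A$ and $U$ are accessible;
\item $U$ is accessible and has a virtual left adjoint, and $\A$ is pre-cocomplete.
\end{enumerate}
\end{teo}
\begin{proof}
$(1)\Rightarrow(2)$ follows from Proposition~\ref{facts}(3) and (5). For $(2)\Rightarrow(1)$, choose $\alpha$ such that $\K$ is $\alpha$-accessible and such that $\A$ has, and $U$ preserves, $\alpha$-flat colimits. Then apply Theorem~\ref{recognition} to the $\V$-functors $\K(X,U-)$ with $X\in\K_\alpha$.
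\end{proof}

\subsection{Full subcategories}

\begin{Def}
A \emph{cone} in $\K$ consists of an object $X$ and a small family of morphisms $V_i\to\K(X,X_i)$ in $\V_0$. An object $K$ is \emph{injective} with respect to it if the induced maps $\K(X_i,K)\otimes V_i\to\K(X,K)$ form a covering family. The objects injective with respect to a given set of cones form a \emph{cone-injectivity class}.
\end{Def}

\begin{teo}\label{full}
For a subcategory $J\colon\A\hookrightarrow\K$ of an accessible $\V$-category, the following are equivalent:
\begin{enumerate}\setlength\itemsep{0.25em}
\item $\A$ is accessible and accessibly embedded;
\item $\A$ is accessibly embedded and cone-reflective;
\item $\A$ is a cone-injectivity class.
\end{enumerate}
In that case there is an $\alpha$ such that $\A$ contains every object which is covered by $\A$ at all $X\in\K_\alpha$.
\end{teo}
\begin{proof}
$(1)\Leftrightarrow(2)$ follows from Theorems~\ref{petty}(2) and~\ref{conservative}.

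$(1)\Rightarrow(3)$. Choose $\alpha$ for $J$ as in Proposition~\ref{facts}(4). The objects covered by $\A_\alpha$ at all $X\in\K_\alpha$ form a cone-injectivity class: take the cones given by the identities of the $\K(X,JA)$ with $A\in\A_\alpha$. This class contains $\A$, since each such $\K(X,J-)$ preserves $\alpha$-flat colimits.

Let $K$ belong to the class, and let $N$ be the restriction of $\K(-,K)$ to $\K_\alpha$. Then $N$ is $\alpha$-flat, and $K$ is the $N$-weighted colimit of $\K_\alpha\hookrightarrow\K$. By Lemma~\ref{morita}, $N$ is the left Kan extension of an $\alpha$-flat weight on $\A_\alpha$. So $K$ is an $\alpha$-flat colimit of objects of $\A$, and lies in $\A$. By transitivity of covering, this also proves the last assertion.

$(3)\Rightarrow(1)$. Given a cone, factor $\sum_i\K(X_i,-)\otimes V_i\to\K(X,-)$ pointwise as a strong epimorphism followed by a monomorphism $m\colon Q\to\K(X,-)$. Since tensoring preserves strong epimorphisms, $Q$ is a $\V$-functor and $m$ is $\V$-natural. For large $\beta$ the two outer $\V$-functors preserve $\beta$-filtered colimits, and strong epimorphisms and monomorphisms are stable under such colimits. So $Q$ preserves them too, and is small by Proposition~\ref{facts}(5). An object is injective with respect to the cone exactly when $m$ is invertible at it, so Proposition~\ref{facts}(7) applies.
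\end{proof}

\subsection{The role of the hypotheses}

Vop\v{e}nka's principle fails precisely when there is a \emph{large rigid class} of graphs, that is, a proper class of graphs with no homomorphisms other than identities \cite[Chapter~6]{AR}.

\begin{ese}\label{sharp}
In the first three examples $\V=\K=\bo{Set}$. Recall that a large poset is never accessible. In a poset of finite height, filtered colimits exist and are preserved by every functor.
\begin{enumerate}\setlength\itemsep{0.25em}
\item In Theorem~\ref{conservative}, ``conservative'' cannot be replaced by ``faithful'': consider $\bo{Top}\to\bo{Set}$.
\item Pre-cocompleteness cannot be omitted. Let $\A$ be the poset with a least element $\bot$, two incomparable elements $b,b'$, and a proper class of incomparable elements $a_i$ above both. Let $U$ send $b\leftarrow\bot\to b'$ to the projections $2\leftarrow2\times2\to2$, and each $a_i$ to $1$. Then $U$ is conservative and accessible. The pushout of $2^X\leftarrow2^X\times2^X\to2^X$ is $1$, so each $\bo{Set}(X,U-)$ is a left Kan extension from $\{\bot,b,b'\}$.
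\item For $U$ not full, it is not enough that the $\K(X,U-)$ be petty. Let $\A$ be a large antichain with least and greatest elements adjoined, and let $U$ send its three levels to fixed surjections $3\to2\to1$. Then $\A$ is cocomplete, $U$ is conservative and accessible, and the least element generates each $\bo{Set}(X,U-)$.
\item If there is a large rigid class $\R$ of graphs, then epimorphisms cannot replace strong epimorphisms in Theorem~\ref{full}(2). Let $\V$ be the cartesian closed category of sets with a distinguished subset. Over this base flat colimits reduce to filtered ones, and the two notions of accessibility agree \cite[Section~3]{LTflat}. Let $\K$ have as objects the pairs $(X,i)$ with $X$ a graph and $i\in\{0,1\}$. Let $\K((X,i),(Y,j))$ be the set of homomorphisms $X\to Y$, all distinguished if $i=j$ and none otherwise. Then $\K$ is accessible, and the subcategory $\A$ of all $(X,0)$ together with the $(R,1)$ for $R\in\R$ is accessibly embedded. The map $\K((X,0),A)\times\K((X,i),(X,0))\to\K((X,i),A)$ is always surjective, hence an epimorphism. But $\A_0$ has a proper class of connected components, so $\A$ is not accessible.
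\end{enumerate}
\end{ese}

\section{The conical case}\label{conical}

The question of Lack and Tendas is whether $\V$ has the following property.
\begin{itemize}
\item[(CR)] Every conically accessibly embedded and virtually reflective subcategory of a presheaf $\V$-category is conically accessible.
\end{itemize}

\subsection{Sufficient conditions}

Call a morphism $g$ of $\V_0$ \emph{null} if $hg=kg$ for all parallel $h,k$ out of its codomain, and call an object \emph{thin} if its identity is null. Both words apply pointwise to presheaves. Null morphisms are stable under tensoring, and under composition with arbitrary morphisms on either side. An object receiving a jointly epimorphic family of null morphisms is thin.

The thin objects are the quotients of the initial object. Since $\V_0$ is co-wellpowered \cite[Theorem~1.58]{AR}, the thin presheaves on a small $\V$-category form a set up to isomorphism. If $\V_0$ is pointed or extensive, then ``thin'' just means ``initial''. Here and below, extensivity refers to all small coproducts.

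\begin{prop}\label{sufficient}
Property \textup{(CR)} holds in each of the following cases:
\begin{enumerate}\setlength\itemsep{0.25em}
\item Vop\v{e}nka's principle holds;
\item for some $\beta$, every $\beta$-flat weight is thin or a $\beta$-filtered colimit of representables.
\end{enumerate}
\end{prop}
\begin{proof}
Let $J\colon\A\hookrightarrow\K$ be as in (CR). By Proposition~\ref{facts}(6) it suffices to show that $\A_0$ is accessible. Under Vop\v{e}nka's principle this holds for every accessibly embedded subcategory of $\K_0$ \cite[Theorem~6.17]{AR}.

In case (2) it is enough, by \cite[Theorem~2.53]{AR}, to find an ordinary solution set for each $X\in\K$. Apply Theorem~\ref{petty}(2) to $\beta$ and to the set consisting of $X$ and the representables. This gives $H\colon\D\hookrightarrow\A$. Let $A\in\A$. If $\A(H-,A)$ is thin, then so is the presheaf $JA$. Otherwise $\A(H-,A)$ is a $\beta$-filtered colimit of representables $\y D_i$. Then $\K(X,JA)\cong\colim_i\K(X,JD_i)$, so every morphism $X\to JA$ factors through some $JD_i$. Hence $\D$, together with the thin objects of $\A$, provides a solution set.
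\end{proof}

For the converse we show first that a morphism into a $\beta$-flat colimit is a composite of $\beta$ steps of one fixed shape. We then build a universal example of such composites, and make it rigid.

\subsection{Trace data}

A \emph{trace datum} $\tau=(\C,M,F,x)$ consists of a small $\V$-category $\C$, $\V$-functors $M\colon\C^{op}\to\V$ and $F\colon\C\to\V$, and a morphism $x\colon I\to T$, where $T:=M*F$. It describes the shape of what is usually called a nuclear, or trace-class, morphism.

For a set $S$, let $T^{(S)}$ be the colimit of the tensor powers $T^{\otimes S'}$ over the finite $S'\subseteq S$, with transition maps that insert $x$. Write $x^S\colon I\to T^{(S)}$ for the coprojection at $\emptyset$. The construction is functorial in injections, preserves directed unions, and takes binary disjoint unions to tensor products. We call $\tau$ \emph{degenerate} if some $x^S$ is null.

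\begin{Def}
Let $g\colon P\to W$ be a morphism in $\K_0$, and $\D$ a class of objects of $\K$. A \emph{$\tau$-chain of length $\beta$ for $g$ over $\D$} is a diagram $(P_i)_{i\leq\beta}$ in $\K_0$ whose transition map $P_0\to P_\beta$ is $g$, together with the following data for each $i<\beta$:
\begin{itemize}\setlength\itemsep{0.25em}
\item a morphism $\theta_i\colon T\to\K(P_i,P_{i+1})$ such that $\theta_ix$ is the transition map;
\item for each $c\in\C$, an object $D_{i,c}\in\D$ and morphisms $Mc\to\K(D_{i,c},P_{i+1})$ and $Fc\to\K(P_i,D_{i,c})$, such that their tensor product followed by composition is the restriction of $\theta_i$ along $Mc\otimes Fc\to T$.
\end{itemize}
\end{Def}

For $i\leq j\leq\beta$, a $\tau$-chain yields a morphism $\theta_{ij}\colon T^{([i,j))}\to\K(P_i,P_j)$. On a finite tensor power it composes the relevant $\theta_k$ in order, filling the gaps with transition maps. The $\theta_{ij}$ are compatible with composition, and $\theta_{0\beta}\,x^\beta=g$.

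\begin{lema}\label{chains}
There is a set $\Sigma$ of trace data with the following property. Let $\beta>|\Sigma|$, and let $W$ be a $\beta$-flat colimit of objects of a class $\D$ in a presheaf $\V$-category $\K$. Then every $g\colon P\to W$ with $P$ $\beta$-presentable has a $\tau$-chain of length $\beta$ over $\D$, for some $\tau\in\Sigma$.
\end{lema}
\begin{proof}
A morphism of trace data $(\C,M,F,x)\to(\C',M',F',x')$ is a $\V$-functor $\Phi\colon\C\to\C'$, with $\V$-natural maps $M\to M'\Phi^{op}$ and $F\to F'\Phi$, for which the induced $M*F\to M'*F'$ takes $x$ to $x'$. We choose $\Sigma$ so that every trace datum receives a morphism from a member of $\Sigma$.

To see that this is possible, note that $M*F$ is the $\alpha_0$-directed colimit of the corresponding colimits over the subcategories of $\C$ spanned by fewer than $\alpha_0$ objects. So we may fix the set of objects. The triples $(\C,M,F)$ with that set of objects, and the morphisms which are the identity on objects, form an accessible category: it is built from a power of $\V_0$ by an inserter and equifiers \cite[2.72, 2.76]{AR}. Filtered colimits in it are computed componentwise, so the functor $(\C,M,F)\mapsto\V_0(I,M*F)$ preserves $\alpha_0$-filtered colimits. All elements of this functor therefore come from a fixed set of triples.

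Suppose first that $W$ is a $\beta$-flat weight and that $\D$ consists of the representables. Let $P'$ be $\beta$-presentable. The comparison
\[\rho_Q\colon Q*\K(P',\y-)\longrightarrow\K(P',Q)\]
is natural in $Q$ and invertible at $Q=W$, and its domain is cocontinuous in $Q$. Now $W$ is a $\beta$-filtered colimit of $\beta$-presentable objects. So every $P'\to W$ factors through a $\beta$-presentable $P''$ in such a way that $P'\to P''$ equals $\rho_{P''}x'$ for some $x'\colon I\to P''*\K(P',\y-)$. This $x'$ is a trace datum, and a morphism to it from some $\tau\in\Sigma$ equips $P'\to P''$ with the data for one step of a $\tau$-chain.

Start from $g$, iterate this construction, and take colimits at limit ordinals. We obtain a chain $(P_i)_{i<\beta}$ of $\beta$-presentable objects over $W$. A single $\tau\in\Sigma$ occurs at $\beta$ many steps, and absorbing the other steps into these gives a $\tau$-chain for $g$.

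In general, write $W=N*S$ with $N$ $\beta$-flat and $S$ taking values in $\D$. Then $g$ factors through $N'*S\to N*S$ for some $N'\to N$ with $N'$ $\beta$-presentable. Apply $-*S$ to a $\tau$-chain for $N'\to N$, and precompose its first step with $P\to N'*S$.
\end{proof}

\subsection{A $\V$-category of coloured orders}\label{construction}

Fix a trace datum $\tau$ and a set $\Theta$, and put $\lambda=\alpha_0^+$. Let $\bar\C$ be obtained from $\C$ by adjoining objects $0$ and $1$, with
\[\bar\C(0,c)=Fc,\quad\bar\C(c,1)=Mc,\quad\bar\C(0,1)=T,\quad\bar\C(0,0)=\bar\C(1,1)=I,\]
and with the other new hom-objects initial. Composition is given by the actions of $\C$ and the coprojections $Mc\otimes Fc\to T$.

A \emph{state} on a well-ordered set $X$ is a function $a\colon X\to\operatorname{ob}\bar\C$ which is $1$ on an initial segment and $0$ on a final segment, with at most one point in between, where its value lies in $\C$. Let $a,b$ be states. If $a(z)\neq0=b(z)$ for some $z$, let $\langle a,b\rangle$ be initial. Otherwise put
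\[\langle a,b\rangle=\colim_{S}\ \bigotimes_{z\in S}\bar\C(a(z),b(z)).\]
Here $S$ runs over the finite subsets of $X$ containing the points where $a$ or $b$ has its value in $\C$. The transition maps insert the \emph{base points} $1_0$, $x$, and $1_1$. Base points compose to base points, so factorwise composition makes the states into a $\V$-category $\St(X)$.

An order embedding $f\colon X\to Y$ induces a $\V$-functor $f_*\colon\St(X)\to\St(Y)$, as follows. The state $f_*a$ has the value $a(z)$ at $f(z)$. At a point outside the image of $f$, it has the value $1$ if that point lies below some $f(z)$ with $a(z)\neq0$, and the value $0$ otherwise. On hom-objects, $f_*$ inserts base points outside the image of $f$. We have $(gf)_*=g_*f_*$ and $1_*=1$.

A \emph{coloured order} is a well-ordered set together with an element of $\Theta$ for each subset of cardinality less than $\alpha_0$. An \emph{embedding} is an order embedding which preserves these colours. Let $\G$ be the large $\V$-category whose objects are the coloured orders $X$ equipped with a state $a_X$ that is nowhere $0$, and whose hom-objects are
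\[\G(X,Y)=\sum_{f\colon X\to Y}\G_f(X,Y),\qquad\G_f(X,Y)=\langle f_*a_X,a_Y\rangle,\]
the sum being over all embeddings. The composition $\G_g\otimes\G_f\to\G_{gf}$ applies $g_*$ to the second factor and then composes.

An object of $\G$ is either \emph{unmarked}, with state constantly $1$, or \emph{marked}, with some $c\in\C$ at its greatest element. Let $X,B$ be unmarked, and let $Y$ be marked by $c$ at $p$. Then
\[\G_f(X,B)=T^{(B_{>fX})},\qquad\G_f(Y,B)=T^{(B_{>fY})}\otimes Mc,\qquad\G(\emptyset,Y)=Fc\otimes T^{(Y\setminus\{p\})},\]
where $B_{>S}$ is the set of strict upper bounds of $S$ in $B$.

Let $\G_\lambda$ be the small subcategory of objects with fewer than $\lambda$ elements. Write $\widehat Y\in[\G_\lambda^{op},\V]$ for the restriction of $\G(-,Y)$. For a subset $Y'\subseteq Y$, containing the marked point if there is one, the base points (and $1_c$ at the marked point) give a morphism $e\colon Y'\to Y$ in $\G_0$. These morphisms are functorial in inclusions, and composition with them inserts base points. Hence
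\begin{equation}\label{union}
\widehat Y\cong\colim_i\widehat{Y_i}\qquad\text{whenever $Y$ is the $\lambda$-directed union of such subsets $Y_i$.}
\end{equation}
Indeed, each embedding $f\colon X\to Y$ with $X\in\G_\lambda$ lands in some $Y_i$, and $\G_f(X,Y)$ is the colimit of the $\G_f(X,Y_i)$.

Let $\M\subseteq[\G_\lambda^{op},\V]$ consist of the $\lambda$-filtered colimits of the $\widehat Y$ with $Y\in\G_\lambda$ marked. By Propositions~\ref{ind} and~\ref{facts}, $\M$ is closed under $\lambda$-filtered colimits, conically accessible, and virtually reflective. By \eqref{union} it contains $\widehat Y$ for every marked $Y$.

A \emph{coloured cardinal} is an unmarked $B\in\G$ whose underlying order is a regular cardinal $\beta\geq\lambda$. We say that $B$ \emph{splits} if the morphism $e=x^\beta\colon\emptyset\to B$ factors in $\G_0$ through a marked object. If $\widehat B\in\M$ then $B$ splits, by Proposition~\ref{ind} and the Yoneda lemma.

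\begin{lema}\label{covered}
If $B$ is a coloured cardinal with underlying order $\beta$, then $\widehat B$ is covered by $\M$ at every $\beta$-presentable presheaf $P$.
\end{lema}
\begin{proof}
Write $hX=[\G_\lambda^{op},\V](P,\widehat X)$. By \eqref{union}, the maps $hB_{<p}\to hB$ with $p<\beta$ form a covering family. The summand of $\G(B_{<p},B_{\leq p})$ at the inclusion is $T$, and the morphism $e\colon B_{<p}\to B_{\leq p}$ is $x$. So the $p$-th map factors through
\[T\otimes hB_{<p}\longrightarrow hB_{\leq p}\longrightarrow hB.\]
Now $T$ is covered by the maps $Mc\otimes Fc\to T$, and each of these is composition through the object $Y_c$ obtained by marking $B_{\leq p}$ with $c$. As $\widehat{Y_c}\in\M$, the claim follows.
\end{proof}

We record how splittings act on $\tau$-chains. Suppose that $x^\beta=v\circ u$, with $u\colon\emptyset\to Y$, $v\colon Y\to B$, and $Y$ marked by $c$ at $p$. Suppose also given a $\tau$-chain of length $\beta$ for some $g\colon P\to W$ in a $\V$-category $\K$. For each embedding $f\colon Y\to B$ define
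\begin{align*}
u_f&\colon I\xrightarrow{\ u\ }Fc\otimes T^{(Y\setminus\{p\})}\xrightarrow{\ f\ }Fc\otimes T^{([0,fp))}\longrightarrow\K(P,D_{fp,c}),\\
\psi_f&\colon\G_f(Y,B)=T^{([fp+1,\beta))}\otimes Mc\longrightarrow\K(D_{fp,c},W),
\end{align*}
where the unlabelled arrows apply the data of the chain and then compose. By the definition of a $\tau$-chain,
\begin{equation}\label{splitting}
\K(u_f,W)\circ\psi_f=\theta_{0\beta}\circ\G(u,B)\quad\text{on the summand }\G_f(Y,B).
\end{equation}
Moreover $\theta_{0\beta}\circ\G(u,B)$ takes $v$ to $g$.

\subsection{Supports and rigidity}

\begin{Def}
A subset $Z\subseteq S$ \emph{carries} a morphism $t\colon I\to\sum_{s\in S}V_s$ if any two parallel morphisms out of the coproduct which agree on all $V_s$ with $s\in Z$ also agree on $t$. We say that $\V$ \emph{has supports} if every such $t$ is carried by a least subset, written $\supp t$.
\end{Def}

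Since $I$ is $\alpha_0$-presentable, $\supp t$ has fewer than $\alpha_0$ elements. It is empty exactly when $t$ is null.

\begin{ese}
The base has supports in each of the following cases.
\begin{enumerate}\setlength\itemsep{0.25em}
\item $I$ is finitely presentable. Then $t$ has a finite carrier, and carriers are closed under binary intersections. For if $h$ and $k$ agree on $Z\cap Z'$, we can compare both with the morphism given by $h$ on $Z$ and by $k$ elsewhere.
\item $\V_0$ is extensive. Then $\supp t$ consists of those $s$ for which the pullback of $V_s$ along $t$ is not initial.
\item $\V_0$ is pointed and the maps $\sum V_s\to\prod V_s$ are monomorphisms, as in any Grothendieck abelian category. Then $\supp t$ indexes the non-zero components of $t$.
\end{enumerate}
\end{ese}

\begin{lema}\label{thread}
Let $(S_i)$ be an inverse system of sets over a $\lambda$-directed poset, where $\lambda=\alpha_0^+$. Let $Z_i\subseteq S_i$ have fewer than $\alpha_0$ elements, and suppose that $Z_i$ lies in the image of $Z_j$ whenever $i\leq j$. Then every element of any $Z_k$ lifts to $\lim S_i$.
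\end{lema}
\begin{proof}
We claim that there is an $i\geq k$ such that $Z_j\to S_i$ is injective for all $j\geq i$. If not, we can build an increasing chain $(i_\xi)_{\xi<\alpha_0}$ in which no $Z_{i_{\xi+1}}\to S_{i_\xi}$ is injective. Let $n$ be an upper bound for it. For each $\xi$, some pair of elements of $Z_n$ is identified in $S_{i_\xi}$ but not in $S_{i_{\xi+1}}$. This gives $\alpha_0$ distinct pairs, which is impossible.

Now lift the given element to $Z_i$. The result has a unique lift to each $Z_j$ with $j\geq i$, and by uniqueness these lifts are compatible.
\end{proof}

The next lemma is standard.

\begin{lema}\label{absolute}
Let $\E$ be a retract-closed subcategory of a cocomplete ordinary category. Suppose that $\E$ has a skeleton with at most $\nu$ morphisms, where $\nu$ is infinite. Then $\E$ is closed under $\nu^{++}$-filtered colimits.
\end{lema}
\begin{proof}
Take a $\nu^{++}$-filtered diagram $(E_i)$ in the skeleton, and let $Q=\colim\y E_i$ in ordinary presheaves on the skeleton. Any $\nu^+$ elements of $Q$ would come from a single $\y E_i$, so $Q$ has at most $\nu$ elements. Hence $Q$ is $\nu^{++}$-presentable, and is a retract of some $\y E_i$. Applying the cocontinuous extension of the inclusion shows that $\colim E_i$ is a retract of $E_i$.
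\end{proof}

\begin{prop}\label{counter}
Suppose that $\V$ has supports and that Vop\v{e}nka's principle fails. Let $\tau$ be a non-degenerate trace datum, and $\Theta$ a set for which there are arbitrarily large coloured cardinals that do not split. Then \textup{(CR)} fails.
\end{prop}
\begin{proof}
\textsc{The subcategory.} Take a large rigid class of graphs. For each graph $R$ in it, choose a non-split coloured cardinal $B$ larger than $R$, a copy of $R$ on a subset of $B$, and a rigid binary relation on $B$ \cite{VPH}. After multiplying $\Theta$ by a finite set, we can record the subset and the two relations in the colours of the subsets with at most two elements. Forgetting the new colours preserves splittings. So we obtain a proper class $\R$ of non-split coloured cardinals with no embeddings between them other than identities.

Let $\A\subseteq[\G_\lambda^{op},\V]$ consist of the objects of $\M$, the thin presheaves, and the retracts of the $\widehat B$ with $B\in\R$.

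\textsc{Morphisms between the $\widehat B$.} Let $B,B'\in\R$. By \eqref{union}, a morphism $\varphi\colon\widehat B\to\widehat{B'}$ is a compatible family of elements $t_X\colon I\to\G(X,B')$, indexed by the subsets $X\subseteq B$ of cardinality less than $\lambda$. For $X'\subseteq X$, restriction sends the summand at $f$ to the summand at $f|_{X'}$. So $\supp t_{X'}$ lies in the image of $\supp t_X$. By Lemma~\ref{thread}, every element of $\supp t_X$ extends to an embedding $B\to B'$. If $B\neq B'$, it follows that every $t_X$ is null, and hence that $\varphi$ is null.

Now let $B=B'$, so that $t_X$ is carried by the inclusion $X\to B$ alone. Each set $B_{>fX}$ has the cardinality of $B$, so all summands of $\G(X,B)$ are isomorphic. Hence the coprojection $\iota$ at the inclusion has a retraction $r$. Since $\iota r$ and the identity agree on that summand, $t_X=\iota rt_X$. Write $\Phi S=\V_0(I,T^{(S)})$. We have shown that $t_X$ comes from an element $s_X\in\Phi(B_{>X})$, whose image in $\Phi B$ is $t_\emptyset$.

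The functor $\Phi$ preserves $\alpha_0$-directed unions. This implies that $\Phi S\to\Phi S'$ is injective whenever $S\subseteq S'$ and $|S|\geq\alpha_0$. Indeed, two elements with the same image come from some $S_0\subseteq S$ and agree over some $S_1$ with $S_0\subseteq S_1\subseteq S'$ and $|S_1|<\alpha_0$; and there is an injection $S_1\to S$ fixing $S_0$. Thus $t_\emptyset$ determines every $s_X$, and so determines $\varphi$.

The element $t_\emptyset$ comes from some $S\subseteq B$ with $|S|<\alpha_0$. Choose a permutation $\sigma$ of $B$ which moves $S$ into the initial segment $\alpha_0$. Taking $X=S\cup\sigma S$ above, we see that $t_\emptyset$ also comes from a set $S'$ disjoint from $S\cup\sigma S$, with $|S'|<\alpha_0$. Some permutation $\sigma'$ agrees with $\sigma$ on $S$ and fixes $S'$ pointwise, so $\sigma t_\emptyset=\sigma't_\emptyset=t_\emptyset$. Hence $t_\emptyset$ comes from $\Phi(\alpha_0)$. Therefore $\widehat B$ has at most $\nu:=\max(\lambda,|\Phi(\alpha_0)|)$ endomorphisms, a bound independent of $B$.

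\textsc{Filtered colimits.} Put $\mu=\nu^{++}$, and let $(A_i)$ be a $\mu$-directed diagram in $\A$. One of the three kinds of object occurs cofinally, so we may assume that it is the only one. If the $A_i$ lie in $\M$, or are thin, then the same holds for the colimit. Otherwise each $A_i$ is a retract of some $\widehat{B_i}$. If a single $B$ occurs cofinally, the colimit is a retract of $\widehat B$ by Lemma~\ref{absolute}. If none does, then each $i$ has some $j\geq i$ with $B_j\neq B_i$. The map $A_i\to A_j$ is then null, so the colimit is thin. Thus $\A$ is closed under $\mu$-filtered colimits.

\textsc{Virtual reflectivity.} Let $P$ be a presheaf, and choose $\kappa$ such that $P$ is $\kappa$-presentable. Some set $\D\subseteq\M$ covers every object of $\M$ at $P$. By Lemma~\ref{covered}, $\D$ also covers at $P$ every retract of a $\widehat B$ with $|B|\geq\kappa$. The remaining objects of $\A$ form a set up to isomorphism, and we add them to $\D$. So $\A$ is cone-reflective, and hence virtually reflective by Theorem~\ref{petty}.

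\textsc{Failure of accessibility.} Suppose that $\A_0$ is accessible. Then every object of $\A$ is a $\mu$-directed colimit of objects from a fixed set. By the analysis of colimits above, there is a set $\R'\subseteq\R$ such that every object of $\A$ lies in $\M$, is thin, or is a retract of some $\widehat{B'}$ with $B'\in\R'$. Take $B\in\R\setminus\R'$. Then $\widehat B\notin\M$, since $B$ does not split. It is not thin, since $\widehat B(\emptyset)=T^{(B)}$ and $\tau$ is non-degenerate. Nor is it a retract of such a $\widehat{B'}$, since its identity would then be null. This is a contradiction.
\end{proof}

\subsection{The characterization}

\begin{teo}\label{necessary}
Suppose that $\V$ has supports and satisfies \textup{(CR)}, and that Vop\v{e}nka's principle fails. Let $\A$ be a conically accessible and conically accessibly embedded subcategory of a presheaf $\V$-category $\K$. Then, for some $\beta$, every $\beta$-flat colimit in $\K$ of objects of $\A$ lies in $\A$ or is thin.
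\end{teo}
\begin{proof}
Choose $\alpha$ such that $\A_0$ is $\alpha$-accessible and its inclusion preserves $\alpha$-filtered colimits and $\alpha$-presentable objects \cite[Theorem~2.19]{AR}. Let $\D$ be a set of representatives of the $\alpha$-presentable objects of $\A_0$.

Suppose that for each $\beta>\max(\alpha,|\Sigma|)$ some $\beta$-flat colimit $W$ of objects of $\A$ is neither in $\A$ nor thin. Among the morphisms to $W$ from $\alpha$-presentable objects, one fails to factor through $\D$, by Proposition~\ref{ind}, and one is not null. Taking the coproduct of their domains, we get a single $g\colon P\to W$ with both properties and with $P$ $\alpha$-presentable. By Lemma~\ref{chains}, $g$ has a $\tau$-chain of length $\beta$ over $\A$ for some $\tau\in\Sigma$. We restrict to a proper class of $\beta$ for which $P$ and $\tau$ are the same. Since $g=\theta_{0\beta}x^\beta$ is not null, neither is $x^\beta$. As $\beta$ can be arbitrarily large, $\tau$ is non-degenerate.

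We now colour each such $\beta$. Let $Z\subseteq\beta$ have order type $\xi+1<\alpha_0$ and greatest element $q$. Identify $\xi$ with $Z\setminus\{q\}$. For each $c\in\C$ and each $u\colon I\to Fc\otimes T^{(\xi)}$, the $\tau$-chain then gives a morphism $P\to D_{q,c}$. Since $D_{q,c}\in\A$, we can choose a factorization
\[P\xrightarrow{\ k(Z,c,u)\ }D\xrightarrow{\ w(Z,c,u)\ }D_{q,c}\]
of it with $D\in\D$. The colour of $Z$ is $\xi$ together with the function $(c,u)\mapsto k(Z,c,u)$. Subsets without a greatest element all receive one further colour. These colours lie in a set $\Theta$ which does not depend on $\beta$.

We claim that the resulting coloured cardinal $B$ does not split. Suppose that $x^\beta=v\circ u$ factors through $Y$, marked by $c$ at $p$. There is at least one embedding $f\colon Y\to B$, since otherwise $x^\beta$ would factor through the initial object. The element $u$ comes from some $u_0\colon I\to Fc\otimes T^{(Z\setminus\{p\})}$, where $p\in Z\subseteq Y$ and $|Z|<\alpha_0$. All the sets $fZ$ have the same colour. So $u_f=w_f\circ k$, where $w_f=w(fZ,c,u_0)$ and $k\colon P\to D$ is independent of $f$.

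The morphisms $\K(w_f,W)\circ\psi_f$ assemble into $\psi\colon\G(Y,B)\to\K(D,W)$. By \eqref{splitting} we have $\K(k,W)\circ\psi=\theta_{0\beta}\circ\G(u,B)$. Evaluating at $v$ gives $(\psi v)\circ k=g$, contrary to the choice of $g$. This proves the claim, and Proposition~\ref{counter} now contradicts (CR).
\end{proof}

\begin{teo}\label{dichotomy}
Suppose that $I$ is not initial, and that $\V_0$ is either extensive, or semiadditive with $\V$ having supports. The following are equivalent:
\begin{enumerate}\setlength\itemsep{0.25em}
\item $\V$ satisfies \textup{(CR)};
\item Vop\v{e}nka's principle holds, or every conically accessible $\V$-category is accessible.
\end{enumerate}
In the semiadditive case, both are equivalent to Vop\v{e}nka's principle.
\end{teo}
\begin{proof}
By Proposition~\ref{sufficient} we may assume that Vop\v{e}nka's principle fails.

\textsc{The semiadditive case.} We show that (1) and (2) are both false. In the presheaf $\V$-category $\V\times\V$, let $\A$ consist of the retracts of $(I,0)$ and of $(0,I)$. It is conically accessibly embedded by Lemma~\ref{absolute}. The category $\A_0$ is small with split idempotents, hence accessible \cite[Proposition~2.6]{AR}, so $\A$ is conically accessible. The direct sum $(I,I)$ is a $\beta$-flat colimit of objects of $\A$ for every $\beta$, and it is neither in $\A$ nor thin. So (CR) fails by Theorem~\ref{necessary}, and $\A$ is not accessible by Proposition~\ref{facts}(4).

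\textsc{The extensive case.} $(1)\Rightarrow(2)$. A conically $\alpha$-accessible $\A$ is equivalent to the subcategory of $\alpha$-filtered colimits of representables in a presheaf $\V$-category. Take $\beta\geq\alpha$ as in Theorem~\ref{necessary}. A $\beta$-flat colimit $W$ of objects of $\A$ is an $\alpha$-flat weight, so $W*-$ preserves the terminal object. Since $0\not\cong1$ in $\V_0$, the presheaf $W$ is not thin. Thus $\A$ is closed under $\beta$-flat colimits, and is accessible by Proposition~\ref{facts}(6).

$(2)\Rightarrow(1)$. Let $\tau$ be any trace datum, and let $\Theta$ be a singleton. By hypothesis the $\V$-category $\M$ of Section~\ref{construction} is accessible, and it is accessibly embedded by Proposition~\ref{facts}(4). By Lemma~\ref{covered} and the last assertion of Theorem~\ref{full}, it contains $\widehat\beta$ for all sufficiently large $\beta$. So all sufficiently large $\beta$ split.

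We deduce first that $I$ is connected. Given $I=I_1+I_2$, let $\C$ be discrete on $\{1,2\}$, with $Mc=I_c$ and $Fc=I$, and let $x$ be the identity of $T=I$. For $Y$ marked by $c$, the composition $\G(Y,\beta)\otimes\G(\emptyset,Y)\to\G(\emptyset,\beta)=I$ factors through $I_c\to I$. A splitting therefore makes one of the two coprojections a split epimorphism, and the other summand is then initial. By extensivity, every morphism from $I$ to a coproduct now factors through a summand.

Choose $\beta>|\Sigma|$ which splits for every $\tau\in\Sigma$. In each of these splittings, $v$ factors through a single summand $\G_f(Y,\beta)$. By \eqref{splitting}, any morphism with a $\tau$-chain of length $\beta$ then factors through the object $D_{fp,c}$ of that chain. So, by Lemma~\ref{chains}, every morphism from a $\beta$-presentable presheaf to a $\beta$-flat weight factors through a representable. By Proposition~\ref{ind}, every $\beta$-flat weight is a $\beta$-filtered colimit of representables, and Proposition~\ref{sufficient} gives (CR).
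\end{proof}

\begin{cor}
Every base satisfies \textup{(CR)} if and only if $\bo{Ab}$ does, if and only if Vop\v{e}nka's principle holds.
\end{cor}

\begin{ese} $ $
\begin{enumerate}\setlength\itemsep{0.25em}
\item Property (CR) holds outright for $\bo{Set}$, $\bo{Pos}$, $\bo{Cat}$, $\bo{SSet}$, and $\bo{Met}$. These bases are extensive, and the two notions of accessibility agree over them \cite[Theorem~3.14]{LTflat}. It also holds for every commutative quantale, where all weights are thin.
\item Property (CR) is equivalent to Vop\v{e}nka's principle for commutative monoids, and for modules or chain complexes over a non-zero commutative ring. By the proof above, the same is true for any non-trivial extensive base whose unit is not connected, such as $\bo{Set}\times\bo{Set}$.
\end{enumerate}
\end{ese}

\begin{obs}
For a general base with supports, when Vop\v{e}nka's principle fails, (CR) is implied by condition (2) of Proposition~\ref{sufficient} and implies the conclusion of Theorem~\ref{necessary}. We have not determined whether it is always equivalent to either of them, nor whether Theorem~\ref{necessary} holds without supports.
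\end{obs}

\end{document}
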